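\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm i}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal D}
\numberwithin{equation}{section}

\begin{document}
\title{The sharp weight for asymptotic stability of\\ small bound states of nonlinear quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonlinear quantum walks on $\Z$ whose linear part has two eigenvalues. Maeda proved that small $l^2$ solutions split into a nonlinear bound state and a free wave when the nonlinearity is at least septic. We prove this for quintic nonlinearities and data small in $l^{2,1/4}$, and we allow every smooth, gauge invariant, norm preserving nonlinear coin. We also show that the weight $1/4$ is optimal in the class of smooth quintic nonlinearities, and that no polynomial weight suffices in the cubic class.
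\end{abstract}

\section{Introduction}
A nonlinear quantum walk (QW) is a discrete time evolution on $l^2(\Z,\C^2)$ whose coin depends on the state. Such models arise in optics \cite{NPR} and in the study of topological edge states \cite{GTB}. The linear walk is dispersive. As for Schr\"odinger equations \cite{SW}, one therefore expects a small solution to split into a nonlinear bound state and a free wave.

Maeda \cite{M} proved this for data small in $l^2$ and for nonlinear coins of a special form and of order at least seven. He proposed the quintic case, with an extra assumption on the data, as the next step, and he asked about more general coins. For the discrete nonlinear Schr\"odinger equation, the $l^2$ theory also starts at order seven \cite{CT,KPS}. With localized data, Mizumachi and Pelinovsky \cite{MiP} reached the nonlinearity $|u|^{2p}u$ for $p>2.75$, using the decay estimates of \cite{MP}. For QWs with a constant coin, which have no linear bound state, quintic scattering is known for data small in $l^1$ \cite{MS1}.

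In this paper we do the following.
\begin{itemize}
\item We prove asymptotic stability for general quintic coins and data small in $l^{2,1/4}$, and for general septic coins and data small in $l^2$ (Theorem \ref{thm:main}).
\item We show that neither the order five nor the weight $1/4$ can be lowered (Theorem \ref{thm:opt}).
\end{itemize}

\subsection{Notations}
\begin{itemize}
\item $\jb x=(1+x^2)^{1/2}$ and $\|u\|_{l^{q,s}}=\|\jb x^su\|_{l^q}$. The inner product of $l^2$ is $(\cdot,\cdot)$, and $l^2_+$ is the subspace of sequences supported in $2\Z$.
\item $l^qX$ is the space of $X$-valued $l^q$ sequences indexed by the time $t\ge0$.
\item $T,R,\nu,\mu$ run over $\{1,2,4,\dots\}$, and $I_T=\{t\in\Z\mid T\le t+1<2T\}$.
\item $a\lesssim b$ means $a\le Cb$, and $a\sim b$ means $a\lesssim b\lesssim a$.
\end{itemize}

\subsection{Set up and main results}
Let $Su(x)={}^t(u_\uparrow(x-1),u_\downarrow(x+1))$ be the shift and $C:\Z\to U(2)$ the coin. Put
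\[
U=SC,\qquad U_\infty=SC_\infty,\qquad C_\infty=\begin{pmatrix}\beta&\bar\alpha\\-\alpha&\bar\beta\end{pmatrix}\in U(2),\qquad 0<|\alpha|<1 .
\]
\begin{assumption}\label{ass:lin}
$C-C_\infty\in l^{1,1}$, and the diagonal entries of $C(x)$ never vanish. The operator $U$ is generic: $Uf=\omega f$ has no nonzero bounded solution when $\omega$ is an end point of the essential spectrum. Finally, $U$ has exactly two eigenvalues $\pm e^{\im\lambda}$.
\end{assumption}
This is the setting of \cite{M}. The condition on the diagonal is the standing assumption of \cite{MS2}, on which \cite{M} relies. By \cite[Proposition 1.6]{MS2}, the eigenvalues are simple and lie outside the essential spectrum, and there is no singular continuous spectrum. Let $P_c$ be the projection onto the continuous subspace. On $l^2_+$ we have $P_c=1-(\cdot,\phi)\phi$, where $\phi\in l^2_+$, $\|\phi\|_{l^2}=1$ and $U^2\phi=e^{2\im\lambda}\phi$.

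\begin{assumption}\label{ass:N}
$N\in C^\infty(\C^2,\C^2)$ in the real sense, $N(e^{\im\theta}w)=e^{\im\theta}N(w)$ and $|N(w)|=|w|$. Moreover $N(w)=w+O(|w|^{2p+1})$ as $w\to0$, for an integer $p\ge1$.
\end{assumption}
The coins of \cite{M} are
\begin{equation}\label{eq:Ng}
N(w)=e^{\im g((w,\gamma w)_{\C^2})\gamma}w,\qquad \gamma=\gamma^*,\quad g\in C^\infty(\R,\R),\quad g(\rho)=O(\rho^p),
\end{equation}
with $p=3$. Assumption \ref{ass:N} also admits coins $e^{\im g((w,\sigma_3w)_{\C^2})\sigma_2}w$ of the type used in \cite{GTB}.

We study
\begin{equation}\label{eq:qw}
u(t+1)=UN(u(t)),\qquad u(0)=u_0\in l^2_+ .
\end{equation}
The $l^2$ norm is conserved. Taking $u_0\in l^2_+$ is harmless, because the two sublattices do not interact. We describe $u(t)$ for even $t$, so that $u(t+2)=\mathcal U(u(t))$ with $\mathcal U=UN\circ UN$.

\begin{proposition}[Nonlinear bound states]\label{prop:bs}
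For small $z\in\C$ there are $\Phi[z]\in l^2_+\cap l^{2,5}$ and $\Lambda[z]\in\R$ such that $\mathcal U(\Phi[z])=e^{\im\Lambda[z]}\Phi[z]$, $(\Phi[z],\phi)=z$, $\Phi[e^{\im\theta}z]=e^{\im\theta}\Phi[z]$ and
\begin{equation}\label{eq:lip}
\|\Phi[z]-\Phi[z']-(z-z')\phi\|_{l^{2,5}}\lesssim(|z|^2+|z'|^2)|z-z'| .
\end{equation}
\end{proposition}

\begin{definition}
Property $(\mathrm R_s)$ holds if, for every $u_0\in l^2_+$ with $\|u_0\|_{l^{2,s}}$ small enough, there are $\eta_+\in l^2_+$ and small $z(t)\in\C$ with
\begin{equation}\label{eq:res}
\lim_{t\to\infty,\ t\in2\Z}\|u(t)-\Phi[z(t)]-U_\infty^t\eta_+\|_{l^2}=0 .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:lin} and \ref{ass:N} hold, and suppose that either
\begin{enumerate}
\item[(i)] $p\ge3$ and $s=0$, or
\item[(ii)] $p=2$, $s=1/4$ and $C-C_\infty\in l^{1,2}$.
\end{enumerate}
Then $(\mathrm R_s)$ holds with $z(t)=(u(t),\phi)$, and $|z(t)|$ converges. Moreover, with $\eta_0=u_0-\Phi[z(0)]$,
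\begin{equation}\label{eq:bd}
\|\eta_+\|_{l^2}+\sup_{t\in2\Z_{\ge0}}\Big(\|u(t)-\Phi[z(t)]\|_{l^2}+\big||z(t)|-|z(0)|\big|\Big)\lesssim\|\eta_0\|_{l^{2,s}} .
\end{equation}
\end{theorem}

The next statement is immediate from \eqref{eq:lip} and \eqref{eq:bd}.
\begin{corollary}[Orbital stability]
In the setting of Theorem \ref{thm:main}, if $|z_0|$ and $\|u_0\|_{l^{2,s}}$ are small, then $\inf_\theta\|u(t)-e^{\im\theta}\Phi[z_0]\|_{l^2}\lesssim\|u_0-\Phi[z_0]\|_{l^{2,s}}$ for all even $t\ge0$.
\end{corollary}

\begin{remark}
The main theorem of \cite{M} is case (i) for the coins \eqref{eq:Ng}. Its bound on $\eta_+$ is written in terms of $P_cu_0$. The quantity that enters its proof, and ours, is the distance $\eta_0=P_cu_0+O(|z(0)|^3)$ from the bound state.
\end{remark}

The counterexamples belong to the class \eqref{eq:Ng}.
\begin{theorem}\label{thm:opt}
Let Assumption \ref{ass:lin} hold with $C-C_\infty$ exponentially decaying. Let $N$ be given by \eqref{eq:Ng} with $\gamma=\mathrm{diag}(1,0)$.
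\begin{enumerate}
\item[(i)] If $g'(0)\ne0$, then $(\mathrm R_s)$ fails for every $s\ge0$.
\item[(ii)] Let $g_0\in C^\infty(\R,\R)$ satisfy $g_0(0)=g_0'(0)=0\ne g_0''(0)$. There is a smooth $g$, arbitrarily close to $g_0$ in $C^\infty$ and with the same Taylor series at $0$, for which $(\mathrm R_s)$ fails for every $0\le s<1/4$.
\end{enumerate}
\end{theorem}

Thus, for an exponentially decaying perturbation and $s\ge0$, property $(\mathrm R_s)$ holds for all nonlinearities of a given order $p$ exactly when
\[
p\ge3,\qquad\text{or}\qquad p=2\ \text{ and }\ s\ge1/4 .
\]
In particular, the $l^2$ theorem of \cite{M} becomes false if either of its hypotheses $g'(0)=0$, $g''(0)=0$ is dropped. Part (ii) needs a flat perturbation of $g_0$. For the single function $g(\rho)=\rho^2$ we prove $(\mathrm R_{1/4})$, but we do not decide $(\mathrm R_s)$ for $s<1/4$.

We next describe the proofs. The dispersion relation has inflection points, which produce Airy fronts along $|x|=|\beta|t$. Near a front the quintic walk scales like $\im u_t+\im u_{xxx}=|u|^4u$, for which $\||x|^{1/4}u\|_{L^2}$ is invariant. The difficulty is that the nonlinear term is largest on the fronts, while the bound state re-emits whatever returns to the origin. We measure the solution in strips parallel to the fronts, and we use the fact that a returning wave crosses these strips transversally (Lemma \ref{lem:trans}). The structure \eqref{eq:Ng} is not needed, because the convergence of $|z(t)|$ follows from the conservation of the norm.

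Theorem \ref{thm:opt} (i) rests on a logarithmic phase correction, as in Ozawa's work \cite{Oz} on the cubic Schr\"odinger equation. For (ii) we construct exact travelling waves with frequencies near an inflection point. Travelling waves near such points were studied for discrete Schr\"odinger equations in \cite{PR}. The idea of fitting the nonlinearity to a wave goes back to the inverse method of \cite{FZK}. Here one smooth $g$ has to carry infinitely many waves.

Sections \ref{sec:bs} and \ref{sec:mod} treat the bound states and the modulation equation. Section \ref{sec:lin} contains the linear estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:opt} in Section \ref{sec:opt}. The appendix derives a formula for the kernel of $U^tP_c$.

Conjugation by $e^{\im x\arg\beta}$ commutes with $N$. We may therefore assume from now on that $\beta=v\in(0,1)$.

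\section{Nonlinear bound states}\label{sec:bs}
\begin{proof}[Proof of Proposition \ref{prop:bs}]
By \cite[Proposition 2.1 and Lemma 2.4]{M}, $\phi$ decays exponentially and $(U^2-e^{2\im\lambda})^{-1}P_c$ is bounded on $l^{2,5}$. The map $\mathcal R=\mathcal U-U^2$ is smooth on $l^{2,5}$, and $\|D\mathcal R(u)\|\lesssim\|u\|_{l^{2,5}}^2$.

For small $z>0$ put $\Phi[z]=z\phi+\psi$ with $\psi\in P_cl^2_+$. The equation $\mathcal U(\Phi[z])=(e^{2\im\lambda}+m)\Phi[z]$ is equivalent to
\[
m=z^{-1}(\mathcal R(z\phi+\psi),\phi),\qquad \psi=(U^2-e^{2\im\lambda})^{-1}P_c\big(m\psi-\mathcal R(z\phi+\psi)\big).
\]
This is a contraction on the ball $\|\psi\|_{l^{2,5}}\le z$. The fixed point satisfies $\psi=O(z^3)$, and differentiation gives $\partial_z\psi=O(z^2)$. Since $\mathcal U$ preserves the norm, $|e^{2\im\lambda}+m|=1$. Extending $\Phi$ by gauge covariance, with $\Phi[0]=0$, gives the proposition.
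\end{proof}

\section{Modulation equation}\label{sec:mod}
Let $\epsilon=\|u_0\|_{l^{2,s}}$ be small. For even $t$ put $z(t)=(u(t),\phi)$ and $\eta(t)=u(t)-\Phi[z(t)]\in P_cl^2_+$. Then $|z(t)|+\|\eta(t)\|_{l^2}\lesssim\epsilon$. Write $z=z(t)$ and $\mathcal G=\mathcal R(\Phi[z]+\eta(t))-\mathcal R(\Phi[z])$. The equation becomes
\begin{gather*}
z(t+2)=e^{\im\Lambda[z]}z+(\mathcal G,\phi),\qquad \eta(t+2)=U^2\eta(t)+P_cF(t+2),\\
F(t+2)=\mathcal G+\Phi[e^{\im\Lambda[z]}z]-\Phi[z(t+2)] .
\end{gather*}
Put $f^\sharp(x)=\max_{|x'-x|\le2}|f(x')|$. Since $|DN(w)-1|\lesssim|w|^{2p}$, we have $|\mathcal G|\lesssim(\Phi[z]^\sharp)^2\eta^\sharp+(\eta^\sharp)^{2p+1}$. In particular $|(\mathcal G,\phi)|\lesssim\epsilon^2\|\eta\|_{l^{2,-4}}$. By \eqref{eq:lip} we can write $F=F_1+F_2$ with
\begin{equation}\label{eq:F}
\|F_1(t+2)\|_{l^{2,5}}\lesssim\epsilon^2\|\eta(t)\|_{l^{2,-4}},\qquad |F_2(t+2)|\lesssim(\eta(t)^\sharp)^{2p+1}.
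\end{equation}
Set $F=0$ at $t=0$ and at odd times. Let $\delta_0f$ denote the sequence equal to $f$ at time $0$ and to zero afterwards. For even $t$,
\begin{equation}\label{eq:duh}
\eta(t)=\D(\delta_0\eta_0+F)(t),\qquad\text{where}\quad \D F(t):=\sum_{\tau=0}^tU^{t-\tau}P_cF(\tau).
\end{equation}

\section{Linear estimates}\label{sec:lin}
Let $\mathcal Z=l^6l^\infty\cap l^\infty l^2\cap l^2l^{2,-4}$. By interpolation, $\mathcal Z$ embeds in $l^8l^8$ and in $l^7l^{14}$. We quote the following from \cite[Propositions 4.3 and 4.4]{M}. The $l^1l^2$ bound follows from the homogeneous estimate there by Minkowski's inequality.

\begin{proposition}[Strichartz estimates and Kato smoothness]\label{prop:stz}
Under Assumption \ref{ass:lin}, for every time interval $I$,
\[
\|\D F\|_{\mathcal Z}\lesssim\|F\|_{l^1l^2+l^2l^{2,4}},\qquad \Big\|\sum_{\tau\in I}U^{-\tau}P_cF(\tau)\Big\|_{l^2}\lesssim\|1_IF\|_{l^1l^2+l^2l^{2,4}} .
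\]
\end{proposition}

In the rest of this section we assume $C-C_\infty\in l^{1,2}$. The dispersion relation is $\Omega(\xi)=\arccos(v\cos\xi)$. It satisfies
\[
\Omega'=\frac{v\sin\xi}{(1-v^2\cos^2\xi)^{1/2}},\qquad \Omega''=\frac{v(1-v^2)\cos\xi}{(1-v^2\cos^2\xi)^{3/2}} .
\]
Hence $|\Omega''|+|\Omega'''|\gtrsim1$ and $0\le v-|\Omega'|\lesssim\cos^2\xi$. A change of variable and Parseval's identity give
\begin{equation}\label{eq:pars}
\sum_{t\in\Z}\Big|\int_{-\pi}^\pi e^{\pm\im t\Omega}k\,d\xi\Big|^2\lesssim\int_{-\pi}^\pi\frac{|k|^2}{|\Omega'|}\,d\xi .
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:ker}
The kernel of $U^tP_c$ is $K=K_++K_-$, where
\[
K_\pm(t,x,y)=\int_{-\pi}^\pi e^{\pm\im t\Omega(\xi)}\Omega'(\xi)G_\pm(\xi,x,y)\,d\xi .
\]
Each entry $G$ of $G_\pm$ is $2\pi$-periodic and $C^1$ in $\xi$, and has the following two representations.
\begin{enumerate}
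\item[(a)] $\Omega'G$ is a sum of four terms $e^{\im\xi(\pm x\pm y)}a(\xi,x,y)$ with $\|a\|_{C^1_\xi}\lesssim1$.
\item[(b)] $G=e^{\im\xi|y|}\big(b_0(\xi,x,y)+\sum_{l=1}^{l_0}b_l(\xi,x)c_l(y)\big)$, where $l_0$ is fixed, $|c_l|\lesssim1$, $\|b_l\|_{C^1_\xi}\lesssim\jb x^3$ for $0\le l\le l_0$, and $|b_0|\lesssim\jb x^3\jb y^{-1}$.
\end{enumerate}
\end{lemma}

The following bound is known for a constant coin \cite{MS1}, after \cite{MP}.
\begin{lemma}\label{lem:pt}
For $t\ge0$ we have $|K(t,x,y)|\lesssim E(t,x-y)+E(t,x+y)$, where
\[
E(t,x)=\jb t^{-1/4}\big(\jb t^{1/3}+\big||x|-vt\big|\big)^{-1/4}.
\]
\end{lemma}
\begin{proof}
By (a), it suffices to bound $\int e^{\im(\pm t\Omega+x\xi)}a\,d\xi$ by $E(t,x)$. For $t=0$, integrate by parts. For $t\ge1$ we use van der Corput's lemma \cite[Chapter VIII]{St}, which first gives the bound $t^{-1/3}$. Suppose that $\delta=||x|-vt|\ge t^{1/3}$. Where $|\cos\xi|\le c(\delta/t)^{1/2}$, with $c$ small, the first derivative of the phase has modulus at least $\delta/2$. Elsewhere the second derivative has modulus $\gtrsim(t\delta)^{1/2}$. So the integral is $O(\delta^{-1}+(t\delta)^{-1/4})=O((t\delta)^{-1/4})$.
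\end{proof}

\begin{lemma}[Local decay]\label{lem:loc}
Let $F$ be supported in $\{\tau<2R,\ |y|\lesssim R\}$, with $\|F\|_{l^1l^2+l^2l^{2,4}}\le1$. Then
\[
\|\D F\|_{l^2(I_T;l^{2,-4})}\lesssim\min\big(1,(R/T)^{1/2}+T^{-1/4}\big).
\]
\end{lemma}
\begin{proof}
By Proposition \ref{prop:stz} we may assume that $\delta=R/T+T^{-1/2}$ is small. On $I_T$ we then have $\D F=U^tf$, where $f=P_cf'$ and $f'=\sum_\tau U^{-\tau}F(\tau)$. Proposition \ref{prop:stz} gives $\|f\|_{l^2}\lesssim1$. The sequence $f'$ is supported in $|x|\lesssim R$, and $\|f'\|_{l^2}\lesssim R^{1/2}$. Outside this support $f=-(1-P_c)f'$. Hence $\|f\|_{l^{2,1}}\lesssim R$.

Fix $x$ and let $k(\xi)=\sum_yG_\pm(\xi,x,y)f(y)$. By (b), $\|k\|_{L^2}\lesssim\jb x^3$ and $\|k'\|_{L^2}\lesssim R\jb x^3$. Let $\chi$ equal $1$ for $|\sin\xi|\le\delta$ and $0$ for $|\sin\xi|\ge2\delta$, with $|\chi'|\lesssim\delta^{-1}$. Then
\[
\int e^{\pm\im t\Omega}\Omega'k\,d\xi=\int e^{\pm\im t\Omega}\Omega'\chi k\,d\xi\pm\frac\im t\int e^{\pm\im t\Omega}((1-\chi)k)'\,d\xi .
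\]
By \eqref{eq:pars}, the squared $l^2(I_T)$ norm of this expression is
\[
\lesssim\jb x^6\big(\delta+T^{-2}\delta^{-1}(R^2+\delta^{-2})\big)\lesssim\jb x^6\delta .
\]
Multiply by $\jb x^{-8}$ and sum over $x$.
\end{proof}

We now divide space-time into the strips
\[
\Gamma_{T,\nu}=\big\{(t,x)\ \big|\ t\in I_T,\ \nu\le1+T^{-1/3}\big||x|-vt\big|<2\nu\big\}.
\]
Each time slice of $\Gamma_{T,\nu}$ has $O(\nu T^{1/3})$ points.

\begin{lemma}[Transversality]\label{lem:trans}
If $F$ is supported in $\Gamma_{R,\mu}$ and $d'=\mu R^{1/3}$, then
\[
\|\D F\|_{l^2l^{2,-4}}\lesssim d'^{1/2}\|F\|_{l^2l^2}.
\]
\end{lemma}
\begin{proof}
If $d'\gtrsim R$, use Proposition \ref{prop:stz} and $\|F\|_{l^1l^2}\le R^{1/2}\|F\|_{l^2l^2}$. Otherwise $|y|\sim R$ on the support of $F$. We treat $K_+$; for $K_-$, exchange the two half circles below.

For $t\ge0$ and $n\ge1$, the function $\Omega'/(t\Omega'+n)$ has total variation $O(1/(t+n))$ on $[0,\pi]$. Integration by parts therefore gives
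\[
\Big|\int_0^\pi e^{\pm\im(t\Omega+n\xi)}\Omega'a\,d\xi\Big|\lesssim\frac{\|a\|_{C^1}}{t+n}.
\]
Apply this on $(0,\pi)$ when $t\ge0$ and, after the change $\xi\mapsto-\xi$, on $(-\pi,0)$ when $t<0$. For all $t\in\Z$ we obtain
\[
1_{t\ge0}K_+(t,x,y)=\int_{-\pi}^0e^{\im t\Omega}\Omega'G_+\,d\xi+O\Big(\frac{\jb x^3}{|t|+|y|}\Big).
\]
The error has $l^2_t$ norm $O(\jb x^3R^{-1/2})$. By \eqref{eq:pars}, so has the part of the integral that comes from $b_0$. These terms contribute $R^{-1/2}\|F\|_{l^1l^1}\lesssim d'^{1/2}\|F\|_{l^2l^2}$.

For the remaining terms, cover the support of $F$ by $O(d')$ lines $\pm y=\lfloor v\tau\rfloor+j$. By \eqref{eq:pars} and the Cauchy--Schwarz inequality over the lines, it suffices to prove
\[
\Big\|\sum_\tau c_\tau e^{\im(-\tau\Omega(\xi)+\lfloor v\tau\rfloor\xi)}\Big\|_{L^2(-\pi,0)}\lesssim\|c\|_{l^2}.
\]
Write $\lfloor v\tau\rfloor=v\tau-\theta_\tau$ with $0\le\theta_\tau<1$, and expand $e^{-\im\theta_\tau\xi}$ in its power series. This reduces the claim to the phase $\tau(v\xi-\Omega(\xi))$. Since $(v\xi-\Omega)'\ge v$ on $(-\pi,0)$, the claim follows from Parseval's identity.
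\end{proof}

Define
\begin{align*}
\|\eta\|_X&=\sup_{T,\nu}T^{7/60}\nu^{1/8}\|\eta\|_{l^{10}(\Gamma_{T,\nu})}+\sup_TT^{1/4}\|\eta\|_{l^2(I_T;l^{2,-4})},\\
\|F\|_{Y_1}&=\sup_RR^{1/4}\|F\|_{l^2(I_R;l^{2,5})},\qquad \|F\|_{Y_2}=\sup_{R,\mu}R^{7/12}\mu^{5/8}\|F\|_{l^2(\Gamma_{R,\mu})}.
\end{align*}

\begin{proposition}\label{prop:X}
$\|\D(\delta_0f+F_1+F_2)\|_X\lesssim\|f\|_{l^{2,1/4}}+\|F_1\|_{Y_1}+\|F_2\|_{Y_2}$.
\end{proposition}
\begin{proof}
Normalize the right-hand side to be $1$. Fix $T,\nu$ and put $d=\nu T^{1/3}$. If $\nu\ge2$, then $||x|-vt|\ge d/2$ on $\Gamma_{T,\nu}$. We will use repeatedly that
\begin{equation}\label{eq:el}
\sum_{0\le\tau\le\min(t,2R)}\jb{t-\tau}^{-a}\lesssim RT^{-a}\qquad(t\in I_T,\ 0<a<1).
\end{equation}

\emph{Step 1: the terms $f$ and $F_1$.} Decompose according to $\max(\tau+1,|y|)\in[R,2R)$. This writes each of $\delta_0f$ and $F_1$ as $\sum_RR^{-1/4}A_R$, where $A_R$ is supported in $\{\tau<2R,\ |y|<2R\}$. In the first case $A_R=\delta_0f_R$ with $\|f_R\|_{l^2}\lesssim1$. In the second, $\|A_R\|_{l^2l^{2,4}}\lesssim1$. The local part of the $X$ norm is bounded by Lemma \ref{lem:loc}, because
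\[
\sum_RR^{-1/4}\min\big(1,(R/T)^{1/2}+T^{-1/4}\big)\lesssim T^{-1/4}.
\]

Let $w=\D A_R$ and $\ell=RT^{-1/3}$. By Proposition \ref{prop:stz}, $w$ is bounded in $l^8l^8\cap l^\infty l^2$. Lemma \ref{lem:pt}, the Cauchy--Schwarz inequality and \eqref{eq:el} give $|w|\lesssim R^{1/2}T^{-1/3}$ on $I_T$. If $\nu\ge\max(2,16\ell)$, then $||x\pm y|-v(t-\tau)|\ge d/4$ for $(t,x)\in\Gamma_{T,\nu}$ and $(\tau,y)\in\operatorname{supp}A_R$. The same argument then gains a factor $\nu^{-1/4}$. On $\Gamma_{T,\nu}$ we have
\[
\|w\|_{l^{10}}\le\min\big(\|w\|_{l^\infty}^{1/5}\|w\|_{l^8}^{4/5},\ T^{1/10}\|w\|_{l^\infty}^{4/5}\|w\|_{l^\infty l^2}^{1/5}\big).
\]
Therefore
\[
T^{7/60}R^{-1/4}\|w\|_{l^{10}(\Gamma_{T,\nu})}\lesssim
\begin{cases}\min(\ell^{-3/20}\nu^{-1/20},\ \ell^{3/20}\nu^{-1/5}),&16\ell\le\nu,\\ \ell^{-3/20},&16\ell>\nu.\end{cases}
\]
The two terms in the minimum agree at $\ell=\nu^{1/2}$. The sum over $R$ is thus $O(\nu^{-1/8})$.

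\emph{Step 2: the local norm of $\D F_2$.} Let $F=1_{\Gamma_{R,\mu}}F_2$ and $d'=\mu R^{1/3}$. Then
\[
\|F\|_{l^2l^2}\le R^{-7/12}\mu^{-5/8}=R^{-3/8}d'^{-5/8},\qquad \|F\|_{l^1l^2}\le R^{-1/12}\mu^{-5/8}.
\]
Lemma \ref{lem:trans}, and Lemma \ref{lem:loc} with $\mu R$ in place of $R$, give
\[
\|\D F\|_{l^2(I_T;l^{2,-4})}\lesssim\mu^{-1/8}\min\big(R^{-5/12},\ R^{5/12}T^{-1/2}+R^{-1/12}T^{-1/4}\big).
\]
Use the first bound for $R\ge T^{3/5}$ and the second for $R<T^{3/5}$. The sum over $R$ and $\mu$ is $O(T^{-1/4})$.

\emph{Step 3: the $l^{10}$ norm of $\D F_2$.} Keep $F$ as in Step 2. Only $R\le T$ contributes. Let $k=1_{\tau\le t}|K(t-\tau,x,y)|$, for $(t,x)\in\Gamma_{T,\nu}$ and $(\tau,y)\in\Gamma_{R,\mu}$.

Suppose first that $d'>d/8$. The sum of $E(t,\cdot)^{5/3}$ over any $M$ points is $O(\jb t^{-5/12}M^{7/12})$. Hence
\[
\sum_{(t,x)}k^{5/3}\lesssim(Td)^{7/12},\qquad\sum_{(\tau,y)}k^{5/3}\lesssim RT^{-5/12}d'^{7/12}.
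\]
Apply H\"older's inequality to $k|F|=(k^{5/3}|F|^2)^{1/10}(k^{5/3})^{1/2}(|F|^2)^{2/5}$. This gives
\[
\|\D F\|_{l^{10}(\Gamma_{T,\nu})}\lesssim(Td)^{7/120}\big(RT^{-5/12}d'^{7/12}\big)^{1/2}\|F\|_{l^2l^2}\lesssim T^{-3/20}d^{7/120}R^{1/8}d'^{-1/3}.
\]
The sum over $R\le T$ and $d'>d/8$ is $O(T^{-7/60}\nu^{-11/40})$.

Suppose now that $d'\le d/8$. We claim that
\begin{equation}\label{eq:k2}
\sum_{(\tau,y)}k^2\lesssim d'R(Td)^{-1/2}\nu^{1/20}.
\end{equation}
If $\nu=1$, this follows from $k\lesssim\jb{t-\tau}^{-1/3}$ and \eqref{eq:el}. If $\nu\ge2$ and $32R\le d$, then $||x\pm y|-v(t-\tau)|\ge d/8$, and \eqref{eq:el} applies again. In the remaining case $\nu\ge2$ and $d<32R$. The number $|x\pm y|-v(t-\tau)$ is one of
\[
|x|-|y|-v(t-\tau),\qquad|y|-|x|-v(t-\tau),\qquad|x|+|y|-v(t-\tau).
\]
The first has modulus at least $d/4$ and is treated as before. On each of the $O(d')$ lines $\pm y=\lfloor v\tau\rfloor+j$, the other two have the form $2v\tau+c+O(1)$, with $c$ independent of $\tau$. The sum $\sum_{\tau\in I_R}\jb{t-\tau}^{-1/2}\jb{2v\tau+c}^{-1/2}$ is $O((R/T)^{1/2})$ if $R\le T/8$, and $O(\log2T)$ otherwise. Both bounds are $O(R(Td)^{-1/2}\nu^{1/20})$, because $d\lesssim R\le T$ and $\nu T/d=T^{2/3}$. This proves \eqref{eq:k2}.

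By the Cauchy--Schwarz inequality, $|\D F|\lesssim R^{1/12}\mu^{-1/8}(Td)^{-1/4}\nu^{1/40}$ on $\Gamma_{T,\nu}$, a set of $O(Td)$ points. Summing over $R\le T$ and $\mu$, we bound the $l^{10}$ norm by $T^{1/12}(Td)^{-3/20}\nu^{1/40}=T^{-7/60}\nu^{-1/8}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (i) we may take $p=3$. Extend $\eta$ by zero at odd times. For even $n$, let $m_n$ be the norm of $1_{t\le n}\eta$, taken in $\mathcal Z$ in case (i) and in $X$ in case (ii). Put $m_{-2}=0$. By \eqref{eq:F}, the restrictions of $F_1$ and $F_2$ to $t\le n+2$ satisfy
\begin{align*}
\|F_1\|_{l^2l^{2,4}}&\lesssim\epsilon^2m_n,&\|F_2\|_{l^1l^2}&\lesssim\|1_{t\le n}\eta\|_{l^7l^{14}}^7\lesssim m_n^7&&\text{in case (i)},\\
\|F_1\|_{Y_1}&\lesssim\epsilon^2m_n,&\|F_2\|_{Y_2}&\lesssim m_n^5&&\text{in case (ii)}.
\end{align*}
For the last bound, note that a bounded shift in $(t,x)$ changes $T$ and $\nu$ by bounded factors. Formula \eqref{eq:duh} and Propositions \ref{prop:stz} and \ref{prop:X} give
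\[
m_{n+2}\le C\big(\|\eta_0\|_{l^{2,s}}+\epsilon^2m_n+m_n^{2p+1}\big).
\]
Since $\|\eta_0\|_{l^{2,s}}\lesssim\epsilon$, induction yields $m_n\le2C\|\eta_0\|_{l^{2,s}}$ for all $n$, provided $\epsilon$ is small.

We have $Y_1\subset l^2l^{2,4}$ and $Y_2\subset l^1l^2$. So in both cases $\|F\|_{l^1l^2+l^2l^{2,4}}\lesssim\|\eta_0\|_{l^{2,s}}$. By Proposition \ref{prop:stz}, $\|\eta\|_{\mathcal Z}\lesssim\|\eta_0\|_{l^{2,s}}$, and $U^{-t}\eta(t)$ converges along even $t$ to some $\eta_1\in P_cl^2_+$. As $U-U_\infty$ is of trace class, the wave operators exist and are complete \cite{Su}. Hence $U^t\eta_1-U_\infty^t\eta_+\to0$ for some $\eta_+\in l^2_+$ with $\|\eta_+\|_{l^2}=\|\eta_1\|_{l^2}$. This proves \eqref{eq:res}.

Since $\eta(t)\to0$ in $l^{2,-4}$, the conservation of the norm gives $\|\Phi[z(t)]\|_{l^2}^2\to\|u_0\|_{l^2}^2-\|\eta_+\|_{l^2}^2$. It also gives $|\|\Phi[z(t)]\|_{l^2}-\|u_0\|_{l^2}|\le\|\eta(t)\|_{l^2}$. By \eqref{eq:lip}, $\|\Phi[z]\|_{l^2}$ is a bi-Lipschitz function of $|z|$. Therefore $|z(t)|$ converges and \eqref{eq:bd} holds.
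\end{proof}

\section{Optimality}\label{sec:opt}
In this section $N(w)={}^t(e^{\im g(|w_\uparrow|^2)}w_\uparrow,w_\downarrow)$, and $C-C_\infty$ decays exponentially.

\subsection{A scalar equation}
For $f:\Z^2\to\C$ put
\[
Zf=\im\big(f(t+1,x)-vf(t,x+1)\big),\qquad Z^*f=-\im\big(f(t-1,x)-vf(t,x-1)\big).
\]
Let $u[f]={}^t(Z^*f,\,-\im\alpha f(t,x+1))$. Using $|\alpha|^2+v^2=1$, one checks that $u[f](t+1)=U_\infty{}^t(Zf(t),u[f]_\downarrow(t))$. So $u[f]$ solves the walk with the constant coin if
\begin{equation}\label{eq:sc}
Zf=e^{\im g(|Z^*f|^2)}Z^*f .
\end{equation}
From now on we restrict $u[f]$ to the sublattice $t+x\in2\Z$.

Write $Z=P+\im H$ and $Z^*=P-\im H$. On $e^{\im(\tau t+\xi x)}$, the symbols are $P=v\sin\xi-\sin\tau$ and $H=\cos\tau-v\cos\xi$. Put
\[
\mathcal N(f)=\tan\big(\tfrac12g(|Pf|^2+|Hf|^2)\big)Pf .
\]
Evaluate $g$ at $|Pf|^2+|Hf|^2=\frac12(|Zf|^2+|Z^*f|^2)$. Then $e^{-\im g/2}Zf-e^{\im g/2}Z^*f=2\im\cos(g/2)(Hf-\mathcal N(f))$. Hence, for small $f$, equation \eqref{eq:sc} holds up to a pointwise error $O(|Hf-\mathcal N(f)|)$.

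We will correct approximate solutions by solving backwards from $t=\infty$. Given $\varphi$, let $e(t)=UN(\varphi(t))-\varphi(t+1)$ and $\tilde N=N-\mathrm{id}$. Then $\varphi+w$ solves the walk if
\begin{equation}\label{eq:back}
w(t)=-\sum_{\tau\ge t}U^{t-\tau-1}\Big(e+U\big(\tilde N(\varphi+w)-\tilde N(\varphi)\big)\Big)(\tau).
\end{equation}

\subsection{The cubic case}
\begin{proof}[Proof of Theorem \ref{thm:opt} (i)]
For $y=x/t\in(0,v)$, define $\xi(y)\in(-\pi/2,0)$ by $\Omega'(\xi)=-y$. Put $\Theta=t\Omega(\xi)+x\xi$ and $n(y)=-\sin\Omega(\xi)\ne0$. Then $\nabla\Theta=(\Omega(\xi),\xi)$. At this frequency the symbols satisfy $H=0$, $\nabla H=n(1,y)$ and $P=n(1+y)$.

Let $\mathcal A^j$ be the class of smooth functions $A(t,y)$, $t\ge t_0$, supported in a compact $y$-interval of $(0,v)$, such that each derivative $(t\partial_t)^k\partial_y^lA$ is $O(t^{-j}\log^Ct)$ for some $C$. All bounds are uniform in $\epsilon\in(0,1)$, and $t_0$ is a large constant. Let $f=\epsilon t^{-1/2}e^{\im\Theta}A(t,x/t)$ with $A\in\mathcal A^0$. Taylor's formula and the identity $\partial_tn+\partial_x(ny)=n/t$ give
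\[
Hf-\mathcal N(f)=-\im n\epsilon t^{-1/2}e^{\im\Theta}\Big(\partial_tA-\frac{\im\epsilon^2\kappa}t|A|^2A+\mathcal E(A)\Big),\qquad\kappa=\tfrac12g'(0)n^2(1+y)^3 .
\]
Here $\mathcal E(A)\in\mathcal A^2$, and $\mathcal E(A+B)-\mathcal E(A)\in\mathcal A^{j+2}$ for $B\in\mathcal A^j$.

Choose $0\le\chi\in C_c^\infty(0,v)$ such that $\kappa\chi^2$ equals a constant $c\ne0$ on some open interval. Let $\varsigma=\epsilon^2\kappa\chi^2\log t$. For $A_0=\chi e^{\im\varsigma}$ the bracket above lies in $\mathcal A^2$. Suppose that for some $A\in A_0+\mathcal A^1$ it equals $E_j\in\mathcal A^{j+2}$. Solve
\[
\partial_tB=2\im\epsilon^2\kappa\chi^2t^{-1}\operatorname{Re}B-e^{-\im\varsigma}E_j
\]
by integrating from $t=\infty$, first the real part and then the imaginary part. Then $B\in\mathcal A^{j+1}$, and the bracket for $A+e^{\im\varsigma}B$ lies in $\mathcal A^{j+3}$. After finitely many steps, $\varphi=u[f]$ satisfies
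\[
\|\varphi(t)\|_{l^\infty}\lesssim\epsilon t^{-1/2},\qquad\|(t+|x|)^se(t)\|_{l^2}\lesssim\epsilon t^{-2}.
\]
The coin $C-C_\infty$ contributes only an exponentially small term to $e$.

By the finite speed of propagation, $\|(t+|x|)^sU^{t-\tau-1}k\|_{l^2}\lesssim\|(\tau+|x|)^sk\|_{l^2}$ for $\tau\ge t$. So for small $\epsilon$, \eqref{eq:back} is a contraction on a ball of radius $C\epsilon$ for the norm $\sup_{t\ge t_0}t\|(t+|x|)^sw(t)\|_{l^2}$. Since $N$ is invertible, the solution $u=\varphi+w$ extends back to $t=0$, and $\|u_0\|_{l^{2,s}}\lesssim\epsilon$.

Let $\varphi_1=u[t^{-1/2}e^{\im\Theta}\chi_1(x/t)]$, where $\chi_1\ge0$ is smooth, nonzero and supported where $\kappa\chi^2=c$. The computation above with $g=0$ gives $\|\varphi_1(t+1)-U_\infty\varphi_1(t)\|_{l^2}\lesssim t^{-2}$. Hence $U_\infty^{-t}\varphi_1(t)$ converges. If \eqref{eq:res} held, $(u(t),\varphi_1(t))$ would converge along even $t$. But this inner product is a Riemann sum, equal to $\epsilon e^{\im c\epsilon^2\log t}(c_1+o(1))$ with $c_1>0$. This is a contradiction.
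\end{proof}

\subsection{The quintic case}
After rescaling $u$, and conjugating the equation if necessary, we may assume $g_0(\rho)=\rho^2+O(\rho^3)$.

We first fix the parameters. Define the odd function $\chi$ and the function $\mathsf m>0$ by
\[
e^{-\im\xi/2}+ve^{\im\xi/2}=\mathsf m(\xi)e^{-\im\chi(\xi)/2}.
\]
Then $\chi'=(1-v^2)/(1+v^2+2v\cos\xi)$. This function has a nondegenerate minimum $\theta_*\in(0,1)$ at $\xi=0$. Let $r$ be a large prime, $q$ the odd integer in $[\theta_*r+1,\theta_*r+3)$, and $\theta=q/r$. Define $\vartheta\sim r^{-1/2}$ by $\chi'(\vartheta)=\theta$. Given $\delta\in(0,1)$, take $L\in[L_0,2L_0]$ with $L_0=r^{(1+\delta)/2}$. Put
\[
m=\tfrac12\chi''(\vartheta)\sim\vartheta,\qquad\varepsilon=a^4=mL^{-2},\qquad h=(\vartheta L)^{-1}\sim r^{-\delta/2}.
\]

We seek $f=e^{\im(\tau_0t+\xi_0x)}F(y)$, where
\[
y=\mu_2x-\mu_1t\in\mathbb L:=r^{-1}\Z,\qquad\mu_1=\tfrac12(1-\theta),\qquad\mu_2=\tfrac12(1+\theta).
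\]
The operator $Z$ acts on profiles by $ZF(y)=z_1F(y-\mu_1)+z_2F(y+\mu_2)$. We choose $\tau_0,\xi_0$ so that $z_1=e^{\im(\psi_1+\vartheta)/2}$ and $z_2=ve^{\im(\psi_1-\vartheta)/2}$, where $\psi_1=\varepsilon-\chi(\vartheta)$. On $e^{\im ky}$ the symbols become
\[
P=\mathsf m(k-\vartheta)\cos\tfrac{\psi(k)}2,\qquad H=\mathsf m(k-\vartheta)\sin\tfrac{\psi(k)}2,\qquad\psi(k)=\psi_1+\theta k-\chi(k-\vartheta).
\]
We have $\psi(k)=\varepsilon+mk^2+O(k^3)$. The reflection $\mathcal JF(y)=\overline{F(-y)}$ commutes with $P$ and $H$, so $\mathcal JZ=Z^*\mathcal J$.

\begin{proposition}[Travelling waves]\label{prop:tw}
Fix $\delta\in(0,1)$ and an integer $j\ge2$. For all large $r$ and all $L\in[L_0,2L_0]$ there are a real $b\in C_c^\infty$ and $F:\mathbb L\to\C$ such that $f$ solves \eqref{eq:sc} with $g=g_0+b$. They satisfy
\begin{gather*}
\|b\|_{C^j}\le2^{-j},\qquad\operatorname{supp}b\subset\{|\rho-\sqrt3a^2|\le Cha^2\},\\
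|F|\lesssim ae^{-|y|/4L},\qquad|Z^*F|^2\le2a^2,\qquad|Z^*F(y)|\gtrsim a\ \text{ for }|y|\le3 .
\end{gather*}
The constants do not depend on $r$ or $L$.
\end{proposition}
\begin{proof}
Let $n$ be a large integer. We call a quantity \emph{negligible} if it is $O(h^nr^C)$ with $C$ independent of $n$. In Steps 1 and 2, $\mathcal N$ is formed with $g_0$.

\emph{Step 1: a symmetric approximate solution.} Let $\mathcal S$ be the space of smooth $w:\R\to\C$ with $\mathcal Jw=w$ and all derivatives $O(e^{-|Y|/2})$. For $F=a\,\mathsf m(\vartheta)^{-1}w(y/L)$, Taylor's formula gives
\[
\frac2{\varepsilon a}\big(HF-\mathcal N(F)\big)=\mathcal E(w):=-w''+w-|w|^4w+h\mathcal E_1(w).
\]
Here $\mathcal E_1:\mathcal S\to\mathcal S$ is bounded and Lipschitz on bounded sets, uniformly in $r$ and $L$, with a finite loss of derivatives.

Let $Q=3^{1/4}\operatorname{sech}^{1/2}(2Y)$, so that $-Q''+Q=Q^5$. The linearization $\mathcal Lw=-w''+w-3Q^4w-2Q^4\bar w$ has kernel $\R Q'+\R\im Q$ in $L^2$. This kernel meets $\mathcal S$ only in $0$, so $\mathcal L$ is an isomorphism of $\mathcal S$. The iteration $w_0=Q$, $w_{i+1}=w_i-\mathcal L^{-1}\mathcal E(w_i)$ gives $w_i=Q+O(h)$ and $\mathcal E(w_i)=O(h^{i+1})$ in $\mathcal S$. Let $F_0$ be the profile corresponding to $w_n$.

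\emph{Step 2: an exact solution on a half line.} We claim that for $\kappa\in\frac14+\Z_{\ge0}$ and $r\ge r_0(\kappa)$,
\begin{equation}\label{eq:low}
|H(k+\im\kappa/L)|\ge c\,\varepsilon(1+\kappa)^2\qquad(k\in\R),
\end{equation}
with $c>0$ independent of $\kappa$. It suffices to bound the distance from $\psi(k+\im\kappa/L)$ to $2\pi\Z$. Write $k=k'+2\pi l$ with $|k'-\vartheta|\le\pi$, and let $\zeta=k'+\im\kappa/L$. Then $\psi(\zeta+2\pi l)=\psi(\zeta)+2\pi l(\theta-1)$, and $|\psi'(k')|\sim|k'||k'-2\vartheta|$. Fix a small $c_1>0$.
\begin{itemize}
\item If $|k'|\ge c_1\vartheta$ and $|k'-2\vartheta|\ge c_1\vartheta$, then $|\operatorname{Im}\psi(\zeta)|\gtrsim\kappa\vartheta^2/L\sim\kappa\varepsilon/h$.
\item Otherwise $\psi(\zeta)=O(\vartheta^3)$. If $r\nmid l$, the distance is then at least $2\pi/r-O(\vartheta^3)\sim\vartheta^2$.
\item If $r\mid l$ and $|k'-2\vartheta|<c_1\vartheta$, then $|\psi(\zeta)|\sim\vartheta^3\sim\varepsilon/h^2$, since $\psi'>0$ on $(0,2\vartheta)$.
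\item If $r\mid l$ and $|k'|<c_1\vartheta$, then $\psi(\zeta)=m(\zeta^2+L^{-2})+O(c_1m|\zeta|^2)$. As $|\kappa-1|\ge1/4$, its modulus is $\gtrsim m(|\zeta|^2+L^{-2})$.
\end{itemize}
This proves \eqref{eq:low}. So $H$ has an inverse $H_\kappa^{-1}$, of norm at most $(c\varepsilon(1+\kappa)^2)^{-1}$, for the norm $\|F\|_\kappa=\|e^{\kappa y/L}F\|_{l^2(\mathbb L)}$.

Let $\kappa_i=\frac14+\min(i,i_0)$, with $i_0$ fixed below. Starting from $F^{(0)}=F_0$, define
\[
e_i=1_{y\ge-9}\big(\mathcal N(F^{(i)})-HF^{(i)}\big),\qquad F^{(i+1)}=F^{(i)}+H_{\kappa_i}^{-1}e_i .
\]
Then $\|e_0\|_{1/4}$ is negligible, and $e_{i+1}=1_{y\ge-9}(\mathcal N(F^{(i+1)})-\mathcal N(F^{(i)}))$. As long as the iterates are $O(ae^{-y/4L})$ on $y\ge-10$, the local Lipschitz constant of $\mathcal N$ is $O(\varepsilon e^{-y/L})$. Hence
\[
\|e_{i+1}\|_{\kappa_i+1}\le C(1+\kappa_i)^{-2}\|e_i\|_{\kappa_i},\qquad\|e_{i+1}\|_{\kappa_i}\le2\|e_{i+1}\|_{\kappa_i+1}.
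\]
Choose $i_0$ with $4C\le(1+\kappa_{i_0})^2$. By induction the increments are negligible, and they decrease geometrically for $i\ge i_0$. On $y\ge-10$ the iterates converge to some $F_1$, and $e^{y/4L}|F_1-F_0|$ is negligible. Moreover $HF_1=\mathcal N(F_1)$ for $y\ge-9$.

\emph{Step 3: gluing.} We join $F_1$ to its reflection while keeping $|ZF|=|Z^*F|$. Let $\mathbb L'=\mathbb L+\frac12$. Put $\Delta_dk(y)=k(y+d/2)-k(y-d/2)$ and $\mathcal M=\Delta_{1-\theta}-v^2\Delta_{1+\theta}$. To a profile $F=\sqrt Ae^{\im\sigma}$ attach the function
\[
J(y)=2v\sqrt{A(y-\tfrac12)A(y+\tfrac12)}\,\cos\big(\vartheta-\Delta_1\sigma(y)\big),\qquad y\in\mathbb L'.
\]
Expanding the squares gives $|ZF|^2-|Z^*F|^2=\Delta_\theta J-\mathcal MA$. In particular, this vanishes whenever
\begin{equation}\label{eq:stream}
A=\Delta_\theta\Psi\quad\text{and}\quad J=\mathcal M\Psi\qquad\text{for some }\Psi:\mathbb L'\to\R .
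\end{equation}

Use the subscripts $0$ and $1$ for the quantities attached to $F_0$ and $F_1$. Let $\Psi_1(y)=-\sum_{i\ge0}A_1(y+(i+\frac12)\theta)$, so that $\Delta_\theta\Psi_1=A_1$. The function $J_1-\mathcal M\Psi_1$ is $\theta$-periodic on $y\ge-8$ and tends to zero, so it vanishes there. Since $A_0$ is even, for $|y|\le8$ we have, up to negligible errors,
\[
\Psi_1(y)+\Psi_1(-y)=-\sum_{i\in\Z}A_0\big(y+(i+\tfrac12)\theta\big)=-\theta^{-1}\int_\R A_0 .
\]
The second equality is Poisson summation. Let $\Psi_2$ be the odd function equal to $\Psi_1+(2\theta)^{-1}\int A_0$ for $y>0$. On $|y|\le8$ it differs from $\Psi_1$ by a constant plus a negligible error.

Take $\Psi=\Psi_2+\Xi$, where $\Xi$ is odd, negligible and supported in $|y|<\frac12$. Define $A$ and $J$ by \eqref{eq:stream}. They are even, equal to $A_1,J_1$ for $y\ge2$, and negligibly close to $A_1,J_1$ for $|y|\le6$. For $|y|\le4$ define $\Theta(y)\in(0,\pi)$ by
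\[
J(y)=2v\sqrt{A(y-\tfrac12)A(y+\tfrac12)}\,\cos\Theta(y).
\]
This is possible because $\vartheta-\Delta_1\sigma_1\sim\vartheta$ there. Let $\sigma_2$ be the odd function equal to $\sigma_1$ for $y>0$. The function $\omega=\Theta-\vartheta+\Delta_1\sigma_2$ is even and negligible, and it vanishes for $2\le|y|\le4$. Extend it by zero. We will choose $\Xi$ so that the even, $1$-periodic function $\Sigma(y)=\sum_{i\in\Z}\omega(y+i)$ is constant on $\mathbb L'$.

The functions $A_0$ and $\sigma_0$ are smooth in $y/L$, and are even and odd respectively. So on $|y|\le5$ we have $A=A_*(1+O(L^{-2}))$, and on $|y|\le4$ we have $\Theta=\Theta_*+O(L^{-3})$. Here $A_*\sim a^2$ and $\Theta_*\sim\vartheta$ are constants. Let $\dot\Xi$ be a variation of $\Xi$, and let $\dot\Xi^{\rm per}$ be its $1$-periodization. The periodization of $\mathcal M\dot\Xi$ is $-(1+v^2)\Delta_\theta\dot\Xi^{\rm per}(\cdot+\frac12)$. Differentiating the definition of $\Theta$ therefore gives
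\[
\dot\Sigma=c_*\Big(\Delta_\theta\dot\Xi^{\rm per}(\cdot+\tfrac12)+O\big(L^{-2}\|\dot\Xi\|_{l^\infty}\big)\Big),\qquad c_*=\frac{(1+v^2)/2v+\cos\Theta_*}{A_*\sin\Theta_*}\gtrsim1 .
\]

Steps of length $\theta$ visit every point of $\mathbb L'/\Z$, and $\dot\Xi^{\rm per}(\frac12)=0$. Hence $\|\dot\Xi\|_{l^\infty}\le r\|\Delta_\theta\dot\Xi^{\rm per}\|_{l^\infty}$. The space of admissible $\dot\Xi$ has dimension $(r-1)/2$, and so does the space of even periodic functions of mean zero. Thus $\dot\Xi\mapsto\Delta_\theta\dot\Xi^{\rm per}(\cdot+\frac12)$ is a bijection between these spaces, with inverse of norm at most $r$. Now $rL^{-2}\to0$, and $\Sigma$ is negligible when $\Xi=0$. The contraction principle gives a negligible $\Xi$ for which $\Sigma$ equals its mean.

With this $\Xi$, set
\[
\sigma(y)=\sigma_2(y)+\tfrac12\sum_{i\ge0}\big(\omega(y+i+\tfrac12)-\omega(y-i-\tfrac12)\big).
\]
Then $\sigma$ is odd, $\Delta_1\sigma=\vartheta-\Theta$ on $|y|\le4$, and $\sigma=\sigma_1-\Sigma/2$ for $y\ge2$. So $F=\sqrt Ae^{\im\sigma}$ has the prescribed $A$ and $J$. It satisfies $\mathcal JF=F$ and equals $e^{-\im\Sigma/2}F_1$ for $y\ge2$. Also $e^{|y|/4L}|F-F_0|$ is negligible.

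By \eqref{eq:stream}, $|ZF|=|Z^*F|$ on all of $\mathbb L$. Put $\rho_y=|Z^*F(y)|^2$. Then $ZF=e^{\im V}Z^*F$, where $V(y)=g_0(\rho_y)$ for $|y|\ge3$, and $V(y)-g_0(\rho_y)$ is negligible for $|y|<3$. Both $V(y)$ and $\rho_y$ are even in $y$, because $\mathcal JZF=Z^*F$.

\emph{Step 4: the choice of $b$.} Up to a negligible error, $\rho_y$ equals $|PF_0|^2+|HF_0|^2=a^2\tilde\rho(y/L)$. The function $\tilde\rho$ is even, and $\tilde\rho=Q^2+O(h)$ in $C^2$. Recall that $Q^2$ decreases on $[0,\infty)$ from its nondegenerate maximum $\sqrt3$. Hence there is $\Delta\sim a^2(rL)^{-2}$ such that $\rho_y-\rho_{y'}\ge\Delta$ whenever $0\le y\le3$ and $y<y'$, with $y,y'\in\mathbb L$. Take a real $b_*\in C_c^\infty(-1,1)$ with $b_*(0)=1$, and let
\[
b(\rho)=\sum_{y\in\mathbb L\cap[0,3]}\big(V(y)-g_0(\rho_y)\big)\,b_*\Big(\frac{\rho-\rho_y}\Delta\Big).
\]
Then $V(y)=(g_0+b)(\rho_y)$ for all $y\in\mathbb L$, and $b$ has the required support. Finally $\|b\|_{C^j}\lesssim h^nr^{Cj}$, which tends to zero if $n$ is large in terms of $j$ and $\delta$.
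\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt} (ii)]
For $j\ge j_0\ge5$, apply Proposition \ref{prop:tw} with $\delta=1/j$. We choose $r=r_j$ and $L=L_j$ inductively, and obtain $b_j$ and $F_j$. The earlier waves decay exponentially, so the functions $|Z^*F_i|^2$, $i<j$, take only $O(\log r_j)$ values larger than $a_j^2$. As $L_j$ runs over $[L_0,2L_0]$, the number $a_j^2$ varies by a factor of two. Since $h\log r\to0$, we can choose $L_j$ so that $\operatorname{supp}b_j$ contains none of these values. For large $r_j$, the earlier $b_i$ also vanish on $[0,2a_j^2]$.

Put $g=g_0+\sum_jb_j$. This function is smooth, equals $g_0$ to infinite order at $0$, and tends to $g_0$ in $C^\infty$ as $j_0\to\infty$. Every $F_j$ gives a solution of \eqref{eq:sc} for this one $g$. Moreover $|g'(\rho)|\lesssim\rho$ near $0$, uniformly in the choices made.

Fix $j$ and drop it from the notation. Let $\varphi$ be the wave $u[f]$ translated by $x_0=2\lceil L\log^2L\rceil$. Its speed $c=\mu_1/\mu_2$ is close to $v$, and $|\varphi|\lesssim ae^{-|x-x_0-ct|/8L}$. The error $e=(U-U_\infty)N(\varphi)$ therefore satisfies $\|e(t)\|_{l^{2,1/4}}\lesssim ae^{-(x_0+ct)/8L}$.

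We solve \eqref{eq:back} in the ball of radius $a$ for the norm $\sup_{t\ge0}e^{ct/8L}\|w(t)\|_{l^{2,1/4}}$. Since $\|U^{-t}\|_{l^{2,1/4}\to l^{2,1/4}}\lesssim\jb t^{1/4}$, the Lipschitz constant is $O(a^4L^{5/4})=o(1)$. So there is a fixed point, of norm $O(aL^{5/4}e^{-x_0/8L})=o(a)$. With $s_j=\frac14-\frac1j$, the solution $u=\varphi+w$ satisfies
\[
\|u(0)\|_{l^{2,s_j}}\lesssim aL^{1/2}x_0^{s_j}\lesssim r^{-1/8+s_j(1+\delta)/2}\log r .
\]
The exponent is negative. Taking $r_j$ large enough, we get $\|u(0)\|_{l^{2,s_j}}\le1/j$.

For all large $t$, we have $|u(t,x)|\gtrsim a$ at some $x$ within a bounded distance of $x_0+ct$. At such points $\Phi[z(t)]$ tends to zero. Also $\|U_\infty^t\eta_+\|_{l^\infty}\to0$ for every $\eta_+\in l^2$, because $U_\infty$ is a Fourier multiplier with absolutely continuous spectrum. Hence \eqref{eq:res} fails for $u$. Since $s_j\to1/4$, the proof is complete.
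\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:ker}}
We use Jost solutions, following \cite{MS2}. Write $C(x)=(c_{ik})$ and $h(x)={}^t(f_\uparrow(x),f_\downarrow(x-1))$. The equation $(U-\omega)f=F$ is equivalent to $h(x+1)=M(x)h(x)+q(x)$, where
\[
M=\frac1{c_{22}}\begin{pmatrix}\omega^{-1}\det C&c_{12}\\-c_{21}&\omega\end{pmatrix},\qquad
q(x)=\frac1{c_{22}}\begin{pmatrix}\omega^{-1}\big(c_{12}F_\downarrow(x-1)-c_{22}F_\uparrow(x+1)\big)\\F_\downarrow(x-1)\end{pmatrix}.
\]
The determinant $\det M=c_{11}/c_{22}$ has modulus one and does not depend on $\omega$. Let $\omega$ be one of $e^{\pm\im\Omega(\xi)}$, and let $\zeta=e^{\im\xi}$, with $\operatorname{Im}\xi\ge0$ small. The limit matrix $M_\infty$ has eigenvalues $\zeta^{\pm1}$ and eigenvectors $e_\pm={}^t(\bar\alpha,\,v\zeta^{\pm1}-\omega^{-1})$.

\emph{Jost solutions.} The homogeneous solution $h_+=\zeta^xm_+$ is defined by the Volterra equation
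\[
m_+(x)=e_++\zeta\sum_{y\ge x}(\zeta M_\infty^{-1})^{y-x}\big(M(y)^{-1}-M_\infty^{-1}\big)m_+(y+1).
\]
By the Cayley--Hamilton theorem, $(\zeta M_\infty^{-1})^n=1+(1+\zeta^2+\dots+\zeta^{2n-2})(\zeta M_\infty^{-1}-1)$. This matrix is $O(\jb n)$, and its $\xi$-derivative is $O(\jb n^2)$. Since $M-M_\infty\in l^{1,2}$, iteration and Gronwall's inequality show that $m_+$ is $C^1$ in $\xi$, with
\begin{equation}\label{eq:jost}
|\partial_\xi^im_+(x)|\lesssim\jb{\min(x,0)}^{i+1}\quad(i=0,1),\qquad|m_+(x)-e_+|\lesssim\jb x^{-1}\quad(x\ge0).
\end{equation}
The solution $h_-=\zeta^{-x}m_-$, with $m_-\to e_-$ as $x\to-\infty$, satisfies the mirror estimates.

\emph{The Wronskian.} Let $W(x)=\det(h_+(x),h_-(x))$. The ratio $W(x)/W(0)$ has modulus one and does not depend on $\xi$. We check that $W\ne0$ for real $\xi$. If $\sin\xi=0$, then $W=0$ would make $h_+$ bounded, contradicting genericity. If $\sin\xi\ne0$, we use that $|h_1|^2-|h_2|^2$ is independent of $x$ for every homogeneous solution, by the unitarity of $C(x)$. For $h_\pm$ it equals $|\alpha|^2-(\operatorname{Im}\omega\pm v\sin\xi)^2$. These two numbers have opposite signs, because $(\operatorname{Im}\omega)^2-v^2\sin^2\xi=|\alpha|^2$. So $h_+$ and $h_-$ are independent.

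\emph{The resolvent.} For $\operatorname{Im}\xi>0$ and finitely supported $F$, the $l^2$ solution is
\[
h(x)=\sum_{y<x}\frac{\det(q(y),h_-(y+1))}{W(y+1)}h_+(x)-\sum_{y\ge x}\frac{\det(h_+(y+1),q(y))}{W(y+1)}h_-(x).
\]
Thus each entry of the kernel of $(U-\omega)^{-1}$ is a sum of boundedly many terms
\begin{equation}\label{eq:term}
c\,\omega^{-i}W(0)^{-1}h_{+,k}(x')h_{-,l}(y'),\qquad i\in\{0,1\},\quad x'\ge y' .
\end{equation}
The points $x',y'$ are within distance $2$ of $x,y$, in some order. The coefficient $c$ is bounded and independent of $\xi$. For $|x-y|>4$ it depends only on $y$ and on the sign of $x-y$.

As $\operatorname{Re}\xi$ runs over the circle, $e^{\pm\im\Omega(\xi)}$ winds once around the corresponding arc of the essential spectrum. Write $U^tP_c$ as the Riesz integral over these two curves, and let $\operatorname{Im}\xi\to0$. This gives the formula for $K$, where $G_\pm$ is a constant times the boundary value of the kernel of $\omega(U-\omega)^{-1}$.

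\emph{Proof of (b).} If $|y|>|x|+4$, the factor of \eqref{eq:term} located near $y$ is $h_+$ for $y>0$ and $h_-$ for $y<0$. Replacing $m_\pm$ by $e_\pm$ in that factor gives the terms $b_lc_l$. The remainder, and also the region $|y|\le|x|+4$, are put into $b_0$. The required bounds follow from \eqref{eq:jost}.

\emph{Proof of (a).} If $x'\ge0\ge y'$, use \eqref{eq:jost} directly. Suppose $y'>0$. The solutions $h_+(\cdot,\xi)$ and $h_+(\cdot,-\xi)$ belong to the same $\omega$. Their Wronskian at $0$ is a nonzero constant times $\sin\xi$, because $\det(e_+,e_-)=-2\im v\bar\alpha\sin\xi$. Hence
\[
\sin\xi\;h_-(y',\xi)=A_1(\xi)h_+(y',\xi)+A_2(\xi)h_+(y',-\xi)
\]
with $A_1,A_2\in C^1$. Since $\Omega'/\sin\xi$ is smooth, \eqref{eq:jost} applies again. The case $x'<0$ is symmetric. \qed

\end{document}
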